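# One operator suffices: persistence diagrams and the natural pseudo-distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frosini and Jabłoński proved that the natural pseudo-distance $d_G$ can be recovered from the persistence diagrams of all $G$-equivariant non-expansive operators. They asked how many operators are needed. We show that, on a compact connected polyhedron and for every group $G$, the degree-0 diagrams of a single operator determine $d_G$ and induce its topology. This is optimal: no finite family gives a bottleneck pseudo-metric uniformly equivalent to $d_G$. For Lipschitz functions on a closed homogeneous $d$-manifold, approximating $d_G$ by bottleneck distances with additive error $\varepsilon$ and any factor below 3 takes $\exp(\Theta(\varepsilon^{-d}))$ operators. The constant 3 is sharp.

## 1. Introduction

Throughout, $X$ is a compact connected triangulable space with more than one point, $G$ is a subgroup of $\mathrm{Homeo}(X)$, and $C(X)$ carries the sup norm. The *natural pseudo-distance* is
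$$d_G(\varphi,\psi)=\inf_{g\in G}\|\varphi-\psi\circ g\|.$$
A *GENEO* (group equivariant non-expansive operator) on a $G$-invariant set $\Phi\subset C(X)$ is a 1-Lipschitz map $F:\Phi\to C(X)$ with $F(\varphi\circ g)=F(\varphi)\circ g$ for all $g\in G$. For a family $\mathcal F$ of GENEOs put
$$D_{\mathcal F}(\varphi,\psi)=\sup_{F\in\mathcal F,\ k\ge0}d_B(\mathrm{Dgm}_kF\varphi,\mathrm{Dgm}_kF\psi),$$
where $\mathrm{Dgm}_k$ is the sublevel persistence diagram and $d_B$ is the bottleneck distance. Our positive results use only $k=0$. Our negative results allow all degrees at once.

### Previous results

Frosini and Jabłoński [1, Theorems 14 and 15] proved that $D_{\mathcal F}\le d_G$. Their main theorem is that equality holds when $\mathcal F$ consists of all GENEOs $\Phi\to\Phi$ and $\Phi$ contains the constants. The proof uses one constant-valued operator $\varphi\mapsto d_G(\varphi,\psi)$ for each $\psi\in\Phi$. For compact $\Phi$, they showed that some finite family comes within $\varepsilon$ of the supremum [1, Corollary 18]. Their open questions include: "How large should the set of operators be?"

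Later work generalized the framework [2], constructed new GENEOs [3], and represented the linear ones [4]; see the book [5]. Injectivity theorems are also known for other persistence transforms, which use families of directions [6] or convolution filters [7].

To my knowledge, the statements above remain the best general results on recovering $d_G$. In particular, I know of no finite family previously shown to be a complete invariant on $C(X)$, and of no lower bound on the number of operators.

### New results

**Theorem 1 (one operator suffices).** For every $G$ there is a GENEO $F:C(X)\to C(X)$ with the following properties.

(a) For every $\varphi$ and every sequence $(\varphi_j)$,
$$d_B(\mathrm{Dgm}_0F\varphi_j,\mathrm{Dgm}_0F\varphi)\to0\iff d_G(\varphi_j,\varphi)\to0.$$
In particular, $\mathrm{Dgm}_0F\varphi=\mathrm{Dgm}_0F\psi$ if and only if $d_G(\varphi,\psi)=0$.

(b) There are explicit functions $r_n$ of a diagram, independent of $X$ and $G$, such that for all nonconstant $\varphi,\psi$,
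$$d_G(\varphi,\psi)=\limsup_{n\to\infty}\big|r_n(\mathrm{Dgm}_0F\varphi)-r_n(\mathrm{Dgm}_0F\psi)\big|.$$

(c) $F$ preserves $C(X,[0,1])$. If $X$ is a Riemannian manifold, $F$ also preserves the 1-Lipschitz functions.

No compactness of $G$ or of the function space is assumed. The topological equivalence in (a) cannot be upgraded to an equality, or even to a uniform equivalence.

**Theorem 2 (optimality).** For every $G$, every finite family $\mathcal F$ of GENEOs on $C(X,[0,1])$, and every $\delta>0$, there are $\varphi,\psi\in C(X,[0,1])$ with
$$d_G(\varphi,\psi)\ge 1/12\qquad\text{and}\qquad D_{\mathcal F}(\varphi,\psi)\le\delta.$$

Like the operators in the proof in [1], the operator of Theorem 1 is defined using values of $d_G$, so it is not an algorithm. The following operators do not refer to $d_G$. Given $x_1,\dots,x_n\in X$ and $a_1,\dots,a_n\in[0,1]$, the *window operator* sends $\varphi$ to the constant function
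$$W\varphi=\inf_{g\in G}\max_{i\le n}|\varphi(gx_i)-a_i|.$$
It is a GENEO. Let $\mathcal W_n$ be the family of all window operators with $n$ points, repetitions allowed.

**Theorem 3 (small windows).** Let $q,t\ge1$ be integers, $\varepsilon\ge0$, and $\varphi,\psi\in C(X,[0,1])$. Suppose that neither orbit $\varphi G$, $\psi G$ contains $q^t$ functions at pairwise sup-distance greater than $\varepsilon$. Then
$$d_G(\varphi,\psi)\le(2t-1)\,D_{\mathcal W_{tq}}(\varphi,\psi)+\varepsilon.$$

Now let $X$ be a closed connected Riemannian manifold of dimension $d$. Let $G$ be a closed subgroup of its isometry group, of dimension $m$. Let $\Lambda$ be the compact set of 1-Lipschitz functions $X\to[0,1]$, as in [1, Example 17]. Define $N_\alpha(\varepsilon)$ as the least size of a family $\mathcal F$ of GENEOs $\Lambda\to\Lambda$ such that
$$d_G\le\alpha D_{\mathcal F}+\varepsilon\quad\text{on }\Lambda\times\Lambda.$$

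**Theorem 4 (the number of operators).** The following hold for all small $\varepsilon$, with positive constants $C=C(X,G)$ and $c=c(X,G,\alpha)$.

(a) If $G$ is transitive and $1\le\alpha<3$, then
$$c\,\varepsilon^{-d}\le\log N_\alpha(\varepsilon)\le C\varepsilon^{-d}.$$

(b) If $G$ has an orbit of dimension $k\ge3$ and $1\le\alpha<3$, then $\log N_\alpha(\varepsilon)\ge c\,\varepsilon^{-k}$.

(c) For every $G$ and every integer $t\ge1$,
$$\log N_{2t-1}(\varepsilon)\le C\,t\,\varepsilon^{-m/t}\log(t/\varepsilon).$$

By (c) with $t=2$, the lower bound in (a) fails at $\alpha=3$ whenever $m<2d$. So the threshold 3 is sharp for the circle, for flat tori, and for $SO(3)$ acting on $S^2$. Taking $t=\lceil\log(1/\varepsilon)\rceil$ gives a logarithmic factor with only $\exp(O(\log^2(1/\varepsilon)))$ operators. I do not claim that (c) is optimal for $t\ge2$.

The upper bound in (a) follows directly from the proof in [1] and a classical entropy estimate. The new part of (a) is the lower bound.

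### Borrowed ideas

The proof of Theorem 1 uses a form of the $h$-minima transform of mathematical morphology [8]. It also stores Kuratowski coordinates in the points of a diagram, as Bubenik and Wagner do for abstract diagrams [9]. Theorem 3 is a metric analogue of logarithmic deck reconstruction [10], with a trade-off resembling Matoušek's for embeddings into $\ell_\infty^n$ [11]. The lower bound in Theorem 4 adapts the fooling-set argument for set disjointness [12].

## 2. Standard facts

Homology has field coefficients. We call the off-diagonal points $(b,e)$ of a diagram *bars*, so $b<e\le\infty$. For $s\le t$, let $\beta_f(s,t)$ be the number of components of $\{f<t\}$ that meet $\{f<s\}$. It is nondecreasing in $s$ and nonincreasing in $t$.

We use the following facts about $f,f'\in C(X)$; see [13, 14].

- **(P1)** Diagrams are invariant under homeomorphisms, and $d_B(\mathrm{Dgm}_kf,\mathrm{Dgm}_kf')\le\|f-f'\|$.
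- **(P2)** Finite endpoints of bars lie in $[\min f,\max f]$. For each $\delta>0$, only finitely many bars are longer than $\delta$. There are no bars in degrees above $\dim X$. The only infinite bar in degree 0 is $(\min f,\infty)$.
- **(P3)** If $s<t$ are *generic*, meaning that they avoid the countable set of endpoints, then $\beta_f(s,t)$ is the number of degree-0 bars with $b<s$ and $e>t$.

## 3. Proof of Theorem 1

All diagrams in this section have degree 0. We will write the orbit of $\varphi$ into a sequence of short bars. The difficulty is that $\varphi$ may have infinitely many bars of its own, which could imitate the inserted ones. We therefore first clear an interval of levels just above the minimum.

### Step 1: clearing an interval

Put $a=\min\varphi$, $L=\max\varphi-\min\varphi$ and $\bar a=a+L/2$. Define
$$u(x)=u_\varphi(x)=\inf_\gamma\ \max\big\{\max(\varphi\circ\gamma)-\bar a,\ \varphi(\gamma(1))-a\big\},$$
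where $\gamma:[0,1]\to X$ ranges over paths starting at $x$. The map $\varphi\mapsto u_\varphi$ is 2-Lipschitz and commutes with all homeomorphisms.

Since $u\ge\varphi-\bar a$, concatenating paths gives
$$|u(x)-u(x')|\le\operatorname{osc}(\varphi\circ\sigma)\tag{1}$$
for every path $\sigma$ joining $x$ and $x'$. As $X$ is locally path connected, $u$ is continuous.

The function $u$ is nonnegative and vanishes at the minimum points of $\varphi$. It is at least $L/2$ at the maximum points. Paths ending at a minimum point show that $u\le L/2$. Hence $u(X)=[0,L/2]$.

**Lemma 5.** If $L>0$, there is $\eta>0$ such that $\beta_u(s,t)$ is constant for $0<s\le t<\eta$.

*Proof.* The set $\{u<t\}$ is the union of those components of $\{\varphi<\bar a+t\}$ that meet $\{\varphi<a+t\}$. Such a component meets $\{u<s\}$ exactly when it meets $\{\varphi<a+s\}$. Thus
$$\beta_u(s,t)=\beta_\varphi(a+s,\bar a+t).$$
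Only finitely many bars of $\varphi$ have $b<a+L/4$ and $e>\bar a$. Choose $\eta<L/4$ so that none of them has $b\in(a,a+\eta)$ or $e\in(\bar a,\bar a+\eta)$. By (P3), the right side is constant for generic arguments with $s,t\in(0,\eta)$. By monotonicity it is constant for all such $s,t$. ∎

### Step 2: the operator

Fix a sequence $(\zeta_n)_{n\ge1}$ in $C(X)$ all of whose tails are dense. Put
$$\rho_n=d_G(\varphi,\zeta_n),\qquad\lambda_n=10^{-n},\qquad v_n=\lambda_n\Big(1+\frac{\rho_n}{1+\rho_n}\Big),\qquad w_n=v_n+2\lambda_n.$$
Note that $\lambda_n\le v_n<2\lambda_n$. For $y\ge0$ let
$$h_\varphi(y)=\min\Big\{y,\ \inf_n\big(v_n+2|y-v_n-3\lambda_n|\big)\Big\},$$
and define
$$f_\varphi=h_\varphi\circ u_\varphi,\qquad F\varphi=\frac{a+f_\varphi}{6}.$$

The function $h_\varphi$ is 2-Lipschitz and depends only on the $G$-orbit of $\varphi$. Also $\sup|h_\varphi-h_\psi|\le0.3\|\varphi-\psi\|$. Hence $F$ is equivariant, with Lipschitz constant at most $(1+4+0.3)/6<1$. So $F$ is a GENEO.

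We have $0\le f_\varphi\le L/2$ and $\min f_\varphi=0$. Together with (1), this proves part (c).

Write $h=h_\varphi$, $f=f_\varphi$ and $E=\bigcup_n[v_n,w_n]$. For $t>0$,
$$\{h<t\}=[0,t)\cup\bigcup_nJ_n(t),\qquad J_n(t)=\{y\ge0:|y-v_n-3\lambda_n|<(t-v_n)/2\}.$$
The interval $J_n(t)$ is empty for $t\le v_n$. It is disjoint from $[0,t)$ for $t\le w_n$, meets it for $t>w_n$, and lies inside it for $t\ge v_n+6\lambda_n$. Since $v_n+6\lambda_n<8\lambda_n$, we obtain:

- **(H1)** If $0.8\lambda_n<t\le w_n$, then $\{h<t\}=[0,t)\sqcup J_n(t)$.
- **(H2)** If $t\notin E$, then $\{h<t\}=[0,t')$ for some $t'\in[t,2t]$.

**Lemma 6.**

(i) If $L\ge10\lambda_n$, then $f$ has a finite bar $(v_n,e)$ with $e\ge w_n$.

(ii) If $L>0$, there is $\tau>0$ such that every bar $(b,e)$ of $f$ with $0<b<\tau$ satisfies $[b,e]\subset[v_n,w_n]$ for some $n$.

*Proof.* (i) Take generic $0.8\lambda_n<s_1<v_n<s_2<t<w_n$. By (H1), $\{f<t\}$ is the disjoint union of the open sets $\{u<t\}$ and $u^{-1}(J_n(t))$. The same holds at levels $s_1$ and $s_2$.

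The set $J_n(s_1)$ is empty. The set $u^{-1}(J_n(s_2))$ is nonempty, because $u$ attains the value $v_n+3\lambda_n\le L/2$. Therefore
$$\beta_f(s_2,t)\ge\beta_u(s_2,t)+1>\beta_u(s_1,t)=\beta_f(s_1,t).$$
By (P3), some bar has $s_1<b<s_2$ and $e>t$. Let $s_1,s_2\to v_n$ and $t\to w_n$. Only finitely many bars are longer than $\lambda_n$, so one of them has $b=v_n$ and $e\ge w_n$. It is finite because $b>0=\min f$.

(ii) Choose $\tau\in(0,\eta/2)\setminus E$, with $\eta$ as in Lemma 5. By (H2) and Lemma 5, $\beta_f(s,t)$ is constant for $s<t$ in $(0,\tau)\setminus E$.

Let $(b,e)$ be a bar with $0<b<\tau$. Suppose the interval $(b,\min(e,\tau))$ is not contained in $E$. Since $E$ is closed in $(0,\infty)$, this interval contains generic points $s_2<t$ outside $E$. There is also a generic $s_1\in(0,b)\setminus E$. Then (P3) gives $\beta_f(s_2,t)>\beta_f(s_1,t)$, a contradiction.

So the interval lies in a single $[v_n,w_n]$. Since $\tau\notin E$, we also have $e<\tau$. ∎

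### Step 3: reading the diagram

We recover $\mathrm{Dgm}_0f_\varphi$ from $\mathrm{Dgm}_0F\varphi$ by scaling by 6 and translating so that the infinite bar starts at 0. Let $b_n$ be the least birth time in $[\lambda_n,2\lambda_n)$ of this normalized diagram, and set
$$r_n=\frac{b_n-\lambda_n}{2\lambda_n-b_n}.$$
Set $r_n=0$ if there is no such least birth time.

If $\varphi$ is nonconstant, Lemma 6 gives $b_n=v_n$ for all large $n$, and hence $r_n=d_G(\varphi,\zeta_n)$. Part (b) now follows from the triangle inequality and the density of the tails of $(\zeta_n)$.

In part (a), the implication "$\Leftarrow$" follows from $D_{\{F\}}\le d_G$. Conversely, suppose the diagrams converge. Mark quantities belonging to $\varphi_j$ by the index $j$. The infinite bars give $a_j\to a$, and hence $\mathrm{Dgm}_0f_j\to\mathrm{Dgm}_0f$.

*Case $L=0$.* Here $f$ has no finite bars. By Lemma 6(i), for each $n$ we must have $L_j<10\lambda_n$ for all large $j$. Thus $\varphi_j\to\varphi$ uniformly.

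*Case $L>0$.* Here $f$ has a finite bar. Since $0\le f_j\le L_j/2$, it follows that $\liminf L_j>0$. Fix any sufficiently large $n$. For large $j$, Lemma 6(i) gives a bar $(v_n^j,e_j)$ of $f_j$ with $e_j\ge v_n^j+2\lambda_n$.

This bar is matched, at distance $o(1)$ as $j\to\infty$, with a bar of $f$. The latter is born in $[\lambda_n-o(1),2\lambda_n+o(1)]$, so by Lemma 6(ii) it lies in $[v_n,w_n]$. Hence
$$v_n^j\ge v_n-o(1),\qquad v_n^j+2\lambda_n\le w_n+o(1).$$
Thus $v_n^j\to v_n$, which means $d_G(\varphi_j,\zeta_n)\to d_G(\varphi,\zeta_n)$. Consequently
$$\limsup_jd_G(\varphi_j,\varphi)\le2d_G(\varphi,\zeta_n)$$
for all large $n$. The infimum of the right side is 0. ∎

## 4. Proof of Theorem 2

Both of our lower bounds rest on reducing the bottleneck distance to a bounded number of comparisons of integers. The bound does not depend on the number of bars.

**Lemma 7.** Let $\mathcal F$ be finite, let $K$ be a subset of its domain, and let $r,\eta>0$. Suppose that for each $F\in\mathcal F$, all functions in $F(K)$ take values in one interval of length $\ell$. Then there are at most
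$$M=2|\mathcal F|(\dim X+1)\,2^{(\ell/\eta+3)^2}$$
pairs of functions $p_\nu,q_\nu:K\to\mathbb Z$ such that:

- if $D_{\mathcal F}(\varphi,\psi)\le r$, then $p_\nu(\varphi)\le q_\nu(\psi)$ for all $\nu$;
- if $D_{\mathcal F}(\varphi,\psi)>r+2\eta$, then $p_\nu(\varphi)>q_\nu(\psi)$ for some $\nu$.

*Proof.* Fix $F$ and a degree. In each diagram, delete the bars of length at most $\eta$ and round the remaining finite endpoints to $\eta\mathbb Z$. This moves the diagram by at most $\eta/2$. The rounded diagrams are finite multisets on a common set $Q$ of at most $(\ell/\eta+3)^2$ sites.

Put $\rho=r+\eta$, and call a site *long* if its length exceeds $2\rho$. Two rounded diagrams $A,B$ satisfy $d_B(A,B)\le\rho$ exactly when some matching of bars at $\ell_\infty$-distance at most $\rho$ covers the long bars of both.

By the Mendelsohn–Dulmage theorem, such a matching exists exactly when the long bars of each diagram can be covered separately. By Hall's theorem, this is equivalent to
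$$A(S)\le B(S^\rho)\quad\text{and}\quad-A(S^\rho)\le-B(S)$$
for all sets $S\subset Q$ of long sites. Here $S^\rho$ is the closed $\rho$-neighbourhood of $S$, and $A(S)$ counts with multiplicity.

Take the two sides of these inequalities, for all $F$ and all degrees, as the pairs $(p_\nu,q_\nu)$. Rounding changes each bottleneck distance by at most $\eta$, so both claims follow. ∎

**Lemma 8.** Every finite metric space of diameter at most $1/6$ embeds isometrically in $(C(X,[0,1]),d_G)$.

*Proof.* By the Fréchet embedding, it suffices to embed $[0,1]^n$ with the metric $\|z-z'\|_\infty/6$.

Choose an arc $\gamma:[0,2n+1]\to X$. By Tietze's theorem there is a continuous $\pi:X\to[0,2n+1]$ with $\pi\gamma=\mathrm{id}$. Let $f_z$ be linear between consecutive integers, with
$$f_z(0)=-1,\qquad f_z(2i-1)=3+z_i,\quad f_z(2i)=0\quad(1\le i\le n),\qquad f_z(2n+1)=5.$$
Put $\varphi_z=(1+f_z\circ\pi)/6$. Clearly $d_G(\varphi_z,\varphi_{z'})\le\|z-z'\|_\infty/6$.

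Suppose this inequality is strict. After possibly exchanging $z$ and $z'$, there are $g\in G$ and $i$ with
$$\delta:=\|f_z\pi-f_{z'}\pi g\|<z_i'-z_i\le1.$$
The map $\tau=\pi g\gamma$ satisfies $|f_z-f_{z'}\circ\tau|\le\delta$. This forces $\tau(0)<1$ and $\tau(2n+1)>2n$. So there are $s_1<\dots<s_{2n}$ with $\tau(s_j)=j$.

We have $f_z(s_j)>2$ for odd $j$ and $f_z(s_j)<1$ for even $j$. Thus $s_1,s_3,\dots,s_{2n-1}$ lie in distinct components of $\{f_z>2\}$, and none lies in the last of its $n+1$ components. So $s_{2i-1}$ lies in the $i$-th component, where $f_z\le3+z_i$. This gives $z_i'\le z_i+\delta$, a contradiction. ∎

*Proof of Theorem 2.* Apply Lemma 7 with $K=C(X,[0,1])$, $r=\eta=\delta/3$ and $\ell=2+2\max_F\|F(0)\|$. By Lemma 8, we may regard $\{0,1\}^n$, with Hamming distance divided by $6n$, as a subspace of $(K,d_G)$. Give it the uniform probability measure.

By the bounded differences inequality, a function that is 1-Lipschitz for Hamming distance deviates from its mean by at least $3rn$, in a given direction, with probability at most $\theta=e^{-18r^2n}$. Apply this to the distance from a set. It follows that of any two subsets at $d_G$-distance greater than $r$, one has measure at most $\theta$.

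Fix $\nu$, and let $t$ be the largest integer with $\Pr(p_\nu\ge t)>\theta$. Since $D_{\mathcal F}\le d_G$, the sets $\{p_\nu\ge t\}$ and $\{q_\nu<t\}$ are at distance greater than $r$. Hence $\Pr(q_\nu<t)\le\theta$. Also $\Pr(p_\nu>t)\le\theta$ by the choice of $t$. For independent $\varphi,\psi$ this gives
$$\Pr\big(p_\nu(\varphi)>q_\nu(\psi)\big)\le2\theta.$$

Therefore $\Pr(D_{\mathcal F}>\delta)\le2M\theta$. This is less than $1/2$ for large $n$, because $M$ does not depend on $n$. On the other hand $\Pr(d_G\ge1/12)\ge1/2$. So some pair has both required properties. ∎

## 5. Proof of Theorem 3 and of the upper bounds

*Proof of Theorem 3.* Write $R=d_G(\varphi,\psi)$ and fix $\Delta>D_{\mathcal W_{tq}}(\varphi,\psi)$. We use the following property.

> $(*)$ If $f$ lies in one of the two orbits and $S\subset X$ has at most $tq$ points, then there are $f'$ in the other orbit and $x\in X$ such that $|f'-f|\le\Delta$ on $S$ and $|f'(x)-f(x)|\ge R$.

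Indeed, the window operator with points $S$ and values $f|_S$ vanishes on the orbit of $f$. It is therefore less than $\Delta$ on the other orbit, which gives $f'$. (If $S$ is empty, any $f'$ will do.) The point $x$ exists because $\|f-f'\|\ge R$.

We attach a function $f_w$ and a set $S_w$ to every word $w$ of length at most $t$ over $\{1,\dots,q\}$. Start with $f_\emptyset=\varphi$ and $S_\emptyset=\emptyset$. Given $w$ of length less than $t$, for $j=1,\dots,q$ in turn, apply $(*)$ to $f_w$ and the set
$$S_w\cup\{x_{w1},\dots,x_{w(j-1)}\}.$$
Call the result $f_{wj},x_{wj}$, and put $S_{wj}=S_w\cup\{x_{w1},\dots,x_{wj}\}$. All these sets have at most $tq$ points.

The $q^t$ functions attached to words of length $t$ lie in one orbit. Consider two such words, beginning with $wi$ and $wj$ where $i<j$. The point $x=x_{wi}$ belongs to both $S_{wi}$ and $S_{wj}$, and
$$|f_{wi}(x)-f_w(x)|\ge R,\qquad|f_{wj}(x)-f_w(x)|\le\Delta.$$
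On each branch, each of the at most $t-1$ later steps changes the value at $x$ by at most $\Delta$. The two final functions are therefore at distance at least $R-(2t-1)\Delta$.

By hypothesis this number is at most $\varepsilon$. Let $\Delta$ decrease to $D_{\mathcal W_{tq}}(\varphi,\psi)$. ∎

*Proof of Theorem 4(c).* The compact Lie group $G$ acts smoothly, so it has $\varepsilon$-nets of size $O(\varepsilon^{-m})$ for the metric
$$\varrho(g,g')=\max_x\operatorname{dist}(gx,g'x).$$
For $\varphi\in\Lambda$, the map $g\mapsto\varphi\circ g$ is 1-Lipschitz for $\varrho$. So Theorem 3 applies on $\Lambda$ with error $\varepsilon/2$ and some $q\le C\varepsilon^{-m/t}$.

Put $\delta=\varepsilon/(16t)$. Let $\mathcal F\subset\mathcal W_{tq}$ consist of the operators whose points and values lie in fixed $\delta$-nets of $X$ and $[0,1]$. These operators map $\Lambda$ to $\Lambda$, and we may take $|\mathcal F|\le(C\delta^{-d-1})^{tq}$.

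Rounding a window to the nets changes its values on $\Lambda$ by at most $2\delta$. Hence
$$d_G\le(2t-1)(D_{\mathcal F}+4\delta)+\varepsilon/2\le(2t-1)D_{\mathcal F}+\varepsilon.\qquad∎$$

*Remark.* On a flat torus with its translation group, $W\varphi$ is the minimum of the function $x\mapsto\max_i|\varphi(x+x_i)-a_i|$. By (P2), these sliding-window GENEOs can replace the operators $W$. Their definition involves no optimization over $G$.

*Proof of the upper bound in Theorem 4(a).* The set $\Lambda$ has an $\varepsilon/2$-net of size $\exp(O(\varepsilon^{-d}))$, by the argument of Kolmogorov and Tikhomirov [15]. One rounds the values of a function on a fine net of $X$. Along a spanning tree with short edges, each rounded value after the first has $O(1)$ possibilities.

As in [1], use the constant-valued operators $\varphi\mapsto d_G(\varphi,\zeta)$, with $\zeta$ in the net of $\Lambda$. If $\|\zeta-\psi\|\le\varepsilon/2$, then $d_G(\varphi,\zeta)-d_G(\psi,\zeta)\ge d_G(\varphi,\psi)-\varepsilon$. ∎

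## 6. The lower bounds in Theorem 4

The main step is to encode set containment into an arbitrary isometric action.

**Lemma 9.** Suppose $G$ has an orbit of dimension $k\ge1$. There is $c>0$ such that for all small $s>0$ there are an integer $n\ge cs^{-k}$ and nonempty closed sets $A_I,B_I\subset X$, indexed by $I\subset\{1,\dots,n\}$, with the following properties.

(i) $gA_I\cap B_I\ne\emptyset$ for every $I$ and every $g\in G$.

(ii) If $J\not\subset I$, then $\operatorname{dist}(gA_I,B_J)\ge s$ for some $g\in G$.

*Proof.* **Anchor points.** We choose finitely many points one at a time, each from a nonempty open set, keeping all pairwise distances positive and distinct.

This is possible because points, metric spheres and bisectors are closed and nowhere dense. For the bisector of $p\ne p'$, suppose it contained both a point $x$ and an interior point of a minimizing geodesic from $x$ to $p$. That geodesic would then continue minimally to $p'$ as well, with the same length, forcing $p=p'$.

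Start with a point $o$ whose orbit has dimension $k$. Let $\mathfrak h$ be the Lie algebra of its stabilizer, of dimension $m-k$. Every nonzero element of $\mathfrak h$ is a vector field that is nonzero on some open set. We can therefore choose, inductively, points $x_1,\dots,x_{m-k}$ and smooth 1-Lipschitz functions $\chi_j$ with $\chi_j(x_j)=0$, such that the differentials at the identity of the functions
$$\theta_j(g)=\chi_j(gx_j)$$
restrict to a basis of $\mathfrak h^*$.

Near the identity, $Z=\{g:\theta_j(g)=0\text{ for all }j\}$ is then a $k$-dimensional submanifold of $G$. Its tangent space $V$ at the identity is complementary to $\mathfrak h$. Evaluation at $o$ is injective on $V$, so the same holds at all nearby points. Choose such a point $y$. Then $g\mapsto g^{-1}y$ is an immersion of $Z$ near the identity.

Enlarge $\{o,x_1,\dots,x_{m-k}\}$ to a finite set $P$, with $y\notin P$ and $|P|\ge3$, whose pointwise stabilizer is trivial. To do so, repeatedly add a point moved by some element of the current stabilizer. The process stops because a strictly decreasing chain of compact Lie groups is finite.

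Put $P^+=P\cup\{y\}$. All distances in $P^+$ are distinct. So any $g\in G$ with $gP\subset P^+$ preserves every pair in $P$, hence fixes $P$ pointwise, and is the identity.

**Constants.** Let $\Delta$ be the least distance in $P^+$. The map $g\mapsto(go,\theta_1(g),\dots,\theta_{m-k}(g))$ is an immersion at the identity. So there are an open neighbourhood $U$ of the identity and $\kappa>0$ such that
$$\varrho(g,g')\le\kappa\max\Big\{\operatorname{dist}(go,g'o),\ \max_j|\theta_j(g)-\theta_j(g')|\Big\}\qquad(g,g'\in U).\tag{2}$$
Shrink $U$ so that its elements move all points by less than $\Delta/2$. By compactness of $G$, there is $\rho\in(0,\Delta/2)$ such that
$$gP\subset\bigcup_{p\in P^+}B(p,\rho)\ \Longrightarrow\ g\in U.\tag{3}$$
Here $B(p,\rho)$ denotes an open ball.

Fix a small $k$-disc $\Sigma\subset Z\cap U$ on which $g\mapsto g^{-1}y$ is an embedding, and whose elements move all points by less than $\rho/4$. Let $(\kappa+1)s<\rho/2$. Choose $g_1,\dots,g_n\in\Sigma$, with $n\ge cs^{-k}$, so that the points $g_i^{-1}y$ are pairwise at least $(\kappa+1)s$ apart.

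**The sets.** Define
$$A_I=P\cup\bigcup_{i\in I}\overline B(g_i^{-1}y,\kappa s),$$
$$O_I=\big(B(y,\rho)\setminus\{y\}\big)\cup\bigcup_{i\in I,\ p\in P}B(g_ip,s),\qquad B_I=X\setminus O_I.$$
Note that $B(g_ip,s)\subset B(p,\rho)$. In particular $y\in B_I$.

**Proof of (i).** Suppose $gA_I\subset O_I$. By (3), $g\in U$. For $p\in P$, the point $gp$ then lies in no ball $B(p',\rho)$ with $p'\in P^+\setminus\{p\}$. Hence $gp\in B(g_{i(p)}p,s)$ for some $i(p)\in I$.

Every $\theta_j$ vanishes on $\Sigma$ and $\chi_j$ is 1-Lipschitz, so taking $p=x_j$ gives $|\theta_j(g)|\le s$. With $i=i(o)$, inequality (2) now gives $\varrho(g,g_i)\le\kappa s$. The point $z=g^{-1}y$ therefore satisfies
$$\operatorname{dist}(z,g_i^{-1}y)=\operatorname{dist}(g_iz,gz)\le\kappa s.$$
So $z\in A_I$, while $gz=y\notin O_I$. This is a contradiction.

**Proof of (ii).** Take $j\in J\setminus I$. We show that $B(g_jx,s)\subset O_J$ for every $x\in A_I$. For $x\in P$ this holds by definition. For $x\in\overline B(g_i^{-1}y,\kappa s)$ with $i\in I$, we have $i\neq j$, and so
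$$s\le\operatorname{dist}(x,g_j^{-1}y)=\operatorname{dist}(g_jx,y)\le\kappa s+\rho/2<\rho-s.$$
Thus $B(g_jx,s)\subset B(y,\rho)\setminus\{y\}$. ∎

*Proof of the lower bounds in Theorem 4(a) and (b).* Suppose $d_G\le\alpha D_{\mathcal F}+\varepsilon$ on $\Lambda$, where $1\le\alpha<3$. Apply Lemma 9 with $s=14\varepsilon/(3-\alpha)$, and define
$$\varphi_I=\tfrac12-\big(s-\operatorname{dist}(\cdot,A_I)\big)_+,\qquad\psi_J=\tfrac12-\tfrac s2+\big(s-\operatorname{dist}(\cdot,B_J)\big)_+.$$
For small $\varepsilon$ these functions lie in $\Lambda$, within distance $s$ of the constant $\frac12$. We have
$$\psi_J(gx)-\varphi_I(x)=-\tfrac s2+\big(s-\operatorname{dist}(x,A_I)\big)_++\big(s-\operatorname{dist}(gx,B_J)\big)_+.$$
If $gA_I$ meets $B_J$, this expression attains the value $3s/2$. If $\operatorname{dist}(gA_I,B_J)\ge s$, the two positive parts sum to at most $s$, so the expression lies in $[-s/2,s/2]$.

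Restrict to index sets of size $\lfloor n/2\rfloor$. Lemma 9 gives
$$d_G(\varphi_I,\psi_I)\ge3s/2,\qquad d_G(\varphi_I,\psi_J)\le s/2\quad(I\ne J).$$
By the choice of $s$, it follows that
$$D_{\mathcal F}(\varphi_I,\psi_I)\ge\frac{3s/2-\varepsilon}{\alpha}>\frac s2+2\varepsilon,\qquad D_{\mathcal F}(\varphi_I,\psi_J)\le\frac s2\quad(I\ne J).$$

Apply Lemma 7 to these functions, with $r=s/2$ and $\eta=\varepsilon$. For each $I$ there is an index $\nu$ with $p_\nu(\varphi_I)>q_\nu(\psi_I)$. No index serves two different sets $I,J$, since otherwise
$$p_\nu(\varphi_I)>q_\nu(\psi_I)\ge p_\nu(\varphi_J)>q_\nu(\psi_J)\ge p_\nu(\varphi_I).$$
Hence $M\ge\binom n{\lfloor n/2\rfloor}\ge2^n/(n+1)$, that is,
$$\log_2|\mathcal F|\ge n-\log_2\big(2(d+1)(n+1)\big)-(\ell/\varepsilon+3)^2,\qquad n\ge c'\varepsilon^{-k}.$$

If $G$ is transitive, then $k=d$. Each $F(\frac12)$ is $G$-invariant and therefore constant. By non-expansiveness we may take $\ell=2s$, so the last term is bounded as $\varepsilon\to0$. This proves (a).

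In general we may take $\ell=1$. The last term is then $O(\varepsilon^{-2})$, which is negligible when $k\ge3$. This proves (b). ∎
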